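# The Characteristic Jet Size in Small Systems from Perturbative QCD

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulated jet shapes of different event multiplicity classes in pp collisions cross at nearly the same radius, $R_\mathrm{fix}$. We calculate this radius analytically, as the point where the covariance of the multiplicity and the differential jet shape vanishes. In the double-logarithmic cascade we prove that high- and low-multiplicity shapes cross exactly once. We also show that the crossing is only approximately common to all classes, and we obtain its drift. At next-to-double-logarithmic accuracy and high energy, the radius is $0.53\,R\,e^{-1.146/\gamma_0}$ for narrow gluon jets and $0.67\,R\,e^{-1.573/\gamma_0}$ for narrow quark jets, where $\gamma_0^2=6\alpha_s/\pi$. It encloses about half of the jet momentum, and at this accuracy it does not depend on the clustering algorithm.

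## 1. Introduction

High-multiplicity proton-proton (pp) collisions show long-range correlations that resemble those of heavy-ion collisions [1]. This has prompted measurements of jet properties as a function of event multiplicity [2,3]. Such measurements need a baseline, because a multiplicity selection biases the jets even in the absence of a medium.

Varga, Vértesi and Barnaföldi found a regularity in this bias [4,5]. In PYTHIA and HIJING++, the differential jet shapes of all multiplicity classes cross near one radius, $R_\mathrm{fix}$. It is insensitive to the tune, to multiple-parton interactions (MPI), to color reconnection and to the jet algorithm. It depends on the jet flavor, and it falls with the jet momentum before leveling off. They compared this fall with a boosted-cone model. A later study added an empirical scaling of the profiles [6]. To our knowledge, $R_\mathrm{fix}$ has not been derived from QCD.

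The two observables involved are well understood separately. The jet shape has been resummed including the recoil of the axis [7,8]. Mean multiplicities are known beyond double-logarithmic accuracy [9–12], also with a veto on hard emissions [13,14]. The closest joint calculation is that of Duan, Ke, Qin and Wang [15], who obtained the multiplicity-conditioned energy-energy correlator at leading-logarithmic accuracy. That observable has no axis, and therefore lacks the Sudakov factor that shapes the profiles here. Nearly common crossings are also familiar in condensed matter physics, where they are traced to a nearly linear dependence on a parameter [16].

In this paper we resum the jet shape and the multiplicity jointly. This gives the position of the crossing, the reason for its universality, and the limits of that universality.

## 2. Analysis

We consider jets of given transverse momentum $p_\mathrm{T}$ and radius $R$, with the axis along the total jet momentum. The integral and differential shapes of a single jet are

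$$\hat\Psi(r)=\frac{1}{p_\mathrm{T}}\sum_{r_j<r}p_\mathrm{T}^j\qquad\text{and}\qquad\hat\rho(r)=\frac{d\hat\Psi}{dr}.\tag{1}$$

Their multiplicity-integrated averages are $\Psi$ and $\rho_\mathrm{MI}$. The average of $\hat\rho$ in a multiplicity class $\mathcal C$ is $\rho_{\mathcal C}$.

We write the event multiplicity as $N=N_J+N_B$. The jet part $N_J$ is the Lund multiplicity [11,12], one plus the number of branchings with relative transverse momentum $k_t>Q_0$. With $Q_0$ at a hadronic scale, local parton-hadron duality relates it to the charged multiplicity [9].

The background $N_B$ counts the rest of the event. It may have any distribution with finite mean, and we take it to be independent of the internal evolution of the jet. For radiation outside the jet, this holds at our accuracy once the Born configuration and the jet flavor $i=q,g$ are fixed. For MPI it is a modeling assumption. Flavor mixtures and underlying-event (UE) momentum inside the cone are treated at the end of Section 3.

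We use the variables

$$Q=p_\mathrm{T}R,\quad \ell=\ln\frac Rr,\quad s=\ln\frac{Q}{k_t},\quad y=\ln\frac{Q}{Q_0},\quad \gamma^2(s)=\frac{2C_A}{\pi}\alpha_s(Qe^{-s}),\tag{2}$$

together with $\gamma_0=\gamma(0)$ and $c=C_i/C_A$. The coupling is frozen in the infrared. The mean multiplicity of a jet of hardness $Qe^{-s}$ is $n_i(s)$.

At double-logarithmic (DL) accuracy the jet is the following cascade [9]. The leading parton emits gluons according to a Poisson process in $s$, with intensity

$$S'(s)=c\,\gamma^2(s)\,s,\qquad S(0)=0.\tag{3}$$

A gluon emitted at $s\le y$ contributes $X_s$ to the multiplicity, with $\langle X_s\rangle=n_g(s)$. This count is one plus the independent contributions of its own emissions, whose intensity at $s'>s$ is $\gamma^2(s')(s'-s)$. For $s>y$ we have $X_s=0$.

The leading parton carries the jet momentum. It is displaced from the axis by $k_t/p_\mathrm{T}$ of the hardest emission, the one with the smallest value $s_1$. Hence $\hat\Psi(r)=\Theta(s_1-\ell)$ and $\Psi=e^{-S(\ell)}$, as in [7,8].

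## 3. Results

We first give $R_\mathrm{fix}$ a definition that does not refer to any class. Let $P_r$ and $\langle\cdot\rangle_r$ denote probabilities and averages in which each jet has weight $\hat\rho(r)/\rho_\mathrm{MI}(r)$. Then, exactly,

$$\frac{\rho_{\mathcal C}(r)}{\rho_\mathrm{MI}(r)}=\frac{P_r(N\in\mathcal C)}{P(N\in\mathcal C)},\qquad
\Delta(r)\equiv\langle N\rangle_r-\langle N\rangle=\frac{\mathrm{Cov}(N,\hat\rho(r))}{\rho_\mathrm{MI}(r)}.\tag{4}$$

Every jet has $\int\hat\rho\,dr=1$, so $\int\rho_\mathrm{MI}\Delta\,dr=0$. Thus $\Delta$ changes sign unless it vanishes identically. We call the radius of the sign change $R_*$. If all classes did cross at one point, then $P_r=P$ there, and $\Delta$ would vanish at that point.

The background cancels in $\Delta$. If the observed count has a conditional mean linear in $N_J$, as with a constant efficiency or charged fraction, $\Delta$ is only rescaled. Therefore **$R_*$ is exactly unchanged by any model ingredient that adds independent particles or rescales the multiplicity.**

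Next we relate $R_*$ to individual classes. Define $w(x)=P(x+N_B\in\mathcal C)$, extended smoothly to real $x$. Taylor's theorem about $\langle N_J\rangle$ gives

$$\big|P_r(N\in\mathcal C)-P(N\in\mathcal C)-w'\Delta\big|\le\tfrac12\sup|w''|\;(V_r+\Delta^2+V).\tag{5}$$

Here $w'=w'(\langle N_J\rangle)$, and $V_r$ and $V$ are the variances of $N_J$ with and without the weight. For a smooth background of width $\sigma_B$, the term $w'\Delta$ is of order $1/\sigma_B$ and the remainder is of order $1/\sigma_B^2$. To leading order, all curves $\rho_{\mathcal C}/\rho_\mathrm{MI}-1$ are then multiples of the same function $\Delta(r)$. This is why they cross together, and it is an instance of the mechanism of [16].

In the DL cascade, the weight in Equation (4) amounts to the condition $s_1=\ell$. The other emissions then form the original Poisson process on $s>\ell$, so that

$$N\big|_\ell=N_B+1+X_\ell+\sum_{s>\ell}X_s,\qquad
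\Delta=n_g(\ell)-\int_0^\ell S'(s)\,n_g(s)\,ds,\tag{6}$$

where $n_g(s)=0$ for $s>y$. Momentum at radius $r$ requires one gluon with $k_t=p_\mathrm{T}r$, which adds particles. It also forbids harder gluons, which removes particles. The two effects balance at $R_*$.

Equation (6) has three consequences that hold for any running of the coupling and any background.

First, $R_*$ is unique. The function $\Delta$ starts positive, decreases strictly for $0<\ell<y$, and is negative for $\ell>y$. We denote the position of its sign change by $\ell_*$.

Second, **the classes $N>N_0$ and $N\le N_0$ cross exactly once, for every threshold $N_0$ that leaves both populated.** To see this, consider

$$D(N_0,\ell)=P(N|_\ell>N_0)-P(N>N_0).$$

Lowering $\ell$ adds emissions to the sum in Equation (6). It also makes $X_\ell$ stochastically larger, because the intensity of that gluon's own emissions grows. Hence $D$ is non-increasing in $\ell$. The added emissions exceed any given number with non-zero probability, so $D$ cannot vanish on an interval.

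At $\ell=0$ the conditioned multiplicity is the inclusive one plus $X_0$, so $D>0$. For $\ell>y$ it is $N_B+1$, so $D<0$. There is thus one sign change, with the high-multiplicity class enhanced at larger radii. Since $\sum_{N_0}D=\Delta$, the radius $R_*$ lies between the smallest and the largest of these crossing radii.

Third, $\Delta\ge0$ just below $\ell_*$, and $n_g$ is decreasing. Therefore $n_g(\ell_*)\ge n_g(\ell_*)S(\ell_*)$, which gives

$$\Psi(R_*)\ge 1/e.\tag{7}$$

We now turn to the $p_\mathrm{T}$ dependence. Just below $\ell=y$, Equation (6) gives $\Delta=2-\langle N_J\rangle$. As long as $\langle N_J\rangle\le2$, the sign therefore changes at the cutoff:

$$R_*=Q_0/p_\mathrm{T}.\tag{8}$$

This has the form of the boost law suggested in [4].

For higher multiplicities we solve the fixed-coupling case. Put $t=\gamma_0\ell$ and $\nu=\gamma_0y$, so that $S=ct^2/2$ and $n_g=\cosh(\nu-t)$. In the integral of Equation (6) we expand $\cosh(\nu-u)$ about $u=t$ by the addition formula. The condition $\Delta=0$ becomes

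$$\cosh t-1+(\sinh t-t)\tanh(\nu-t)=1/c.\tag{9}$$

The hyperbolic tangent lies between 0 and 1. Hence $t_i<t\le\operatorname{arccosh}(1+1/c)$, where $t_i$ is the positive root of

$$e^{t_i}=1+t_i+C_A/C_i.\tag{10}$$

The window is narrow (Table 1), and $t\to t_i$ for $\nu\to\infty$. At fixed coupling, $R_*$ thus falls as $1/p_\mathrm{T}$ and then levels off near $Re^{-t_i/\gamma_0}$. This is the qualitative behavior seen in [5].

The limit $\nu\to\infty$ also shows how sharp the crossing is. There $n_g(s)=n_g(0)e^{-\gamma_0s}$ and $\langle X_s^2\rangle=Fn_g^2(s)$. The variance formula for a Poisson sum gives $F-1=F\int_0^\infty ue^{-2u}du$, which is the known value $F=4/3$ [9]. Equation (6) then yields

$$\frac{\Delta}{n_g(0)}=e^{-t}(1+c+ct)-c,\qquad
\frac{V_r}{n_g^2(0)}=\frac{e^{-2t}(1+c+2ct)}{3},\qquad
\frac{V}{n_g^2(0)}=\frac c3.\tag{11}$$

At $t_i$, the ratio $V_r/V$ is 0.43 for gluons and 0.27 for quarks. The mean and the variance cannot both match their inclusive values, so **there is no exactly common crossing point.**

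However, Equation (11) implies $V_r+\Delta^2+V\le2n_g^2(0)$. By Equation (5), every crossing $t$ of every class with $w'\neq0$ satisfies

$$\big|e^{-t}(1+c+ct)-c\big|\le n_g(0)\,\frac{\sup|w''|}{|w'|}.\tag{12}$$

The function inside the modulus is monotonic and vanishes only at $t_i$. All these crossings therefore converge to $t_i$ as $n_g(0)/\sigma_B\to0$. Keeping the next Taylor term, the crossing condition reads $w'\Delta+\frac12w''(V_r-V)=0$. Its solution is

$$t_{\mathcal C}=t_i-\xi_i\,n_g(0)\frac{w''}{w'}+O\!\left(\frac{n_g^2(0)}{\sigma_B^2}\right),\qquad
\xi_i=\frac{c\,e^{t_i}-e^{-t_i}(1+c+2ct_i)}{6(1+ct_i)}.\tag{13}$$

For a Gaussian background and the class $N>N_0$, one has $w''/w'=(N_0-\langle N\rangle)/\sigma_B^2$. Higher thresholds cross at larger radii, but the coefficient $\xi_i\approx0.15$ is small.

The DL result does not fix the normalization of $R_*$, because a correction of order $\gamma_0$ to $t$ changes the radius by a finite factor. We therefore go to next-to-double-logarithmic (NDL) accuracy, keeping the terms $\alpha_s^kL^{2k-1}$ with $L\sim\ell,y$.

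We follow the power counting of [11,12]. An NDL term is a DL configuration in which one emission is treated more precisely. Two such emissions, or one with no logarithmic phase space, contribute only at the following order (NNDL). The possibilities are these.

1. *The coupling runs.* We use $d\gamma^2/ds=\beta\gamma^4$, with $\beta=(11C_A-2n_f)/(12C_A)$.

2. *The leading parton has a hard collinear splitting at angle $\theta$.* For $\theta\gg r$, both daughters lie outside $r$, so the splitting is vetoed. The full splitting functions then replace $s$ in Equation (3) by $s-b_i$, with $b_q=3/4$ and $b_g=\beta$. For $\theta\ll r$, the daughters stay together and $\hat\Psi$ is unchanged. The region $\theta\sim r$ carries no logarithm. A splitting inside an emitted gluon jet conserves the momentum of that jet and affects only its multiplicity.

3. *A soft gluon is emitted at $\theta\sim R$.* Its rate differs from the collinear one by $c\gamma^2d\,ds$. Here $d=\sum_{ab}\omega_{ab}D^\mathrm{la}_{ab}/(2C_i)=O(R^2)$, in terms of the color weights and dipole integrals in Equations (3.9) and (3.11) of [12].

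4. *One emission has $k_t\sim p_\mathrm{T}r$.* It displaces the leading parton by $k_t/p_\mathrm{T}$, so the veto $k_t<p_\mathrm{T}r$ needs no correction. The vector addition of two such recoils is NNDL.

5. *An emission has $k_t\sim Q_0$, or an angle comparable to that of its parent.* Neither gives an NDL term, the latter because angular ordering holds after azimuthal averaging [11].

Non-global and clustering effects require two emissions at $\theta\sim R$. They are NNDL, so the result is the same for the anti-$k_\mathrm{T}$, $k_\mathrm{T}$ and Cambridge–Aachen algorithms.

A jet weighted by $\hat\Psi(r)$ thus has two independent parts. One is an unconstrained jet of opening angle $r$. The other is soft radiation with $s>\ell$, spread over an effective rapidity interval $\ell+d$. Let $Z_i(x,s)$ be the multiplicity generating function at hardness $Qe^{-s}$. For $\ell<y$ we obtain

$$\langle x^{N_J}\hat\Psi(r)\rangle=e^{-S(\ell)}\,Z_i(x,\ell)\,
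\exp\left\{c(\ell+d)\int_\ell^y\gamma^2(s)\,[Z_g(x,s)-1]\,ds\right\},\tag{14}$$

where now $S'=c\gamma^2(s)(s+d-b_i)$. At $x=1$ and $d=0$, the $O(\alpha_s)$ expansion reproduces both logarithms of the jet shape in Equation (2.15) of [8]. Differentiating at $x=1$ gives $\langle N_J\hat\Psi\rangle=e^{-S}M$, with

$$M(\ell)=n_i(\ell)+c(\ell+d)\int_\ell^y\gamma^2n_g\,ds.\tag{15}$$

This has the form of the vetoed multiplicity of [13,14], and $M(0)=\langle N_J\rangle$.

The NDL evolution equations of the mean multiplicities are [10,11]

$$-n_i'(s)=c\int_s^y\gamma^2n_g\,ds'-c\gamma^2(s)\,[\,b_in_g+h_i\,],\qquad h_q=0,\quad h_g=\frac{n_f}{3C_A}(n_g-n_q).\tag{16}$$

The integrals cancel in the derivative of Equation (15), leaving $-M'=c\gamma^2[(\ell+d-b_i)n_g-h_i]$. We have $\mathrm{Cov}(N,\hat\Psi)=e^{-S}[M-M(0)]$, and its derivative with respect to $r$ gives $\Delta=M-M(0)-M'/S'$. At NDL accuracy, therefore,

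$$\Delta=n_g(\ell)-\frac{h_i(\ell)}{\ell}-c\int_0^\ell\gamma^2\big[(s+d-b_i)\,n_g-h_i\big]ds.\tag{17}$$

This determines $R_*$ from inclusive multiplicities at scales between $p_\mathrm{T}r$ and $p_\mathrm{T}R$.

At high energy, Equation (17) can be solved in closed form. There $n_q/n_g\to C_F/C_A$, so $h_i=\epsilon_in_g$ with

$$\epsilon_q=0,\qquad\epsilon_g=\frac{n_f}{3C_A}\left(1-\frac{C_F}{C_A}\right).$$

Equation (16) becomes $n_g''=\gamma^2n_g+(\beta+\epsilon_g)\gamma^2n_g'$. The solution that grows with hardness has $-n_g'/n_g=\gamma-a\gamma^2$, with $a=\beta/4+\epsilon_g/2$. For $n_f=5$ this is the known value $a=0.314$ [17]. In terms of $u=\gamma_0s$, to first order in $\gamma_0$,

$$\gamma^2=\gamma_0^2(1+\gamma_0\beta u),\qquad n_g=n_g(0)\,e^{-u}\big[1+\gamma_0(au-\beta u^2/4)\big].\tag{18}$$

Write $\Delta/n_g(0)=F_0+\gamma_0F_1$, where $F_0$ is the expression in Equation (11). With $I_k=\int_0^tu^ke^{-u}du$ and $B=b_i-d+\epsilon_i$,

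$$F_1=e^{-t}\left(at-\frac{\beta t^2}{4}-\frac{\epsilon_i}{t}\right)+c\left[BI_0-(a+\beta)I_2+\frac\beta4I_3\right].\tag{19}$$

At $t=t_i$, Equation (10) gives

$$ce^tI_0=1+ct,\qquad ce^tI_2=2-ct^2,\qquad ce^tI_3=6-3ct^2-ct^3.$$

Since $F_0'=-(1+ct)e^{-t}$, the root moves to $t_i+\gamma_0\kappa_i$ with $\kappa_i=e^tF_1/(1+ct)$. This is our main result:

$$\boxed{\;R_*=R\,\exp\left[-\frac{t_i}{\gamma_0}-\kappa_i+O(\gamma_0)\right]\;}\tag{20}$$

$$\kappa_i=b_i-d+\epsilon_i+at_i-\frac{\beta t_i^2}{4}-\frac{\beta+\epsilon_g+\epsilon_i/t_i-c\beta t_i^2/4}{1+ct_i}.\tag{21}$$

Evaluating $S$ at this radius gives the enclosed momentum fraction:

$$\Psi(R_*)=\exp\left[-\frac{ct_i^2}{2}-\zeta_i\gamma_0+O(\gamma_0^2)\right],\qquad
\zeta_i=c\left[t_i(\kappa_i-b_i+d)+\frac{\beta t_i^3}{3}\right].\tag{22}$$

The cutoff $Q_0$ has dropped out of both results. In Equation (22), the process-dependent constant $d$ cancels as well.

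**Table 1.** Constants for $C_A=3$, $C_F=4/3$ and $n_f=5$.

| | Gluon jet | Quark jet |
|---|---|---|
| $t_i$ | 1.1462 | 1.5735 |
| $\operatorname{arccosh}(1+1/c)$ | 1.317 | 1.847 |
| $\xi_i$ | 0.138 | 0.152 |
| $\kappa_i+d$ | 0.628 | 0.395 |
| $e^{-ct_i^2/2}$ | 0.518 | 0.577 |
| $\zeta_i$ | 0.309 | 0.120 |

For $\alpha_s=0.12$, Equation (22) gives $\Psi(R_*)=0.45$ for gluons and $0.54$ for quarks. **The characteristic size is thus close to the radius that contains half of the jet momentum.**

The same coupling gives $R_*/R=0.049$ and $0.025$ at $d=0$. These absolute values are rough, because $\gamma_0\approx0.5$ and $p_\mathrm{T}R_*$ is only a few GeV.

With a running coupling, $1/\gamma_0^2=\beta\ln(Q/\Lambda)$. The radius therefore keeps decreasing, although more slowly than any power of $p_\mathrm{T}$. It does not approach the constant suggested in [5]. The radii just quoted lie inside the first bin of that analysis. Interpolation between bin centers cannot return less than half a bin width, so a binned determination must level off in any case.

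UE momentum in the cone can be included in a simple model. Let a fraction $f$ of the jet momentum be spread uniformly over the cone, with $f$ and $N_B$ independent of the hard profile $\hat\rho_J$. Then $\hat\rho=(1-f)\hat\rho_J+2fr/R^2$, and

$$\mathrm{Cov}(N,\hat\rho)=\langle1-f\rangle\,\mathrm{Cov}(N_J,\hat\rho_J)+\mathrm{Cov}(N_B,f)\left(\frac{2r}{R^2}-\langle\hat\rho_J\rangle\right).\tag{23}$$

For a narrow core and $\mathrm{Cov}(N_B,f)>0$, the last term moves the crossing outward. It depends on the tune, but it is suppressed by $f\propto1/p_\mathrm{T}$.

Finally we consider flavor, at DL accuracy. For a mixture with fractions $f_i$ and a flavor-independent $\langle N_B\rangle$, Equations (4) and (11) give the crossing condition

$$\sum_if_ic_i\,e^{-c_it^2/2}\Big[e^{-t}(1+c_i+c_it)-\sum_jf_jc_j\Big]=0.\tag{24}$$

Equal fractions give $t=1.35$ and $\Psi(R_*)=0.53$.

For a quark of mass $m_Q<Q$, the dead cone [18] replaces $s$ in Equation (3) by $\min(s,\ln(Q/m_Q))$. Equation (6) involves only $s\le\ell$. Hence the mass has no effect on $R_*$ once the light-quark radius satisfies $p_\mathrm{T}R_*\ge m_Q$. A smaller intensity $S'$ raises $\Delta$ at every $\ell$, so in general

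$$R_*^{\,b}\le R_*^{\,c}\le R_*^{\,q}\le R_*^{\,g}.\tag{25}$$

For $\nu\to\infty$ and $\mu=\gamma_0\ln(Q/m_Q)<t_q$, Equation (6) reads $e^{-t}=c(1-e^{-\mu}-\mu e^{-t})$. Its root is

$$t=\ln\frac{1+c\mu}{c\,(1-e^{-\mu})}.\tag{26}$$

These statements refer to jets before heavy-hadron decays. The simulated heavy-flavor radii of [5] show no simple mass ordering, and the DL cascade does not account for this.

## 4. Conclusions

We derived the characteristic jet size from QCD. It is the radius at which the particles added by the gluon that displaces the axis balance those lost by forbidding harder gluons. Equations (20)–(22) give this radius and the momentum it encloses at NDL accuracy, with no fitted parameter.

The calculation also accounts for the universality seen in simulations. Independent event activity cancels exactly, the clustering algorithm enters only at NNDL, and a broad background brings the classes to a common crossing. That crossing is not exact, and it drifts with the class according to Equation (13).

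We have not compared these results with data or simulations. NNDL terms, hadronization corrections to the shape, and any effect of color reconnection beyond a rescaling of the multiplicity remain uncalculated. They may be sizeable at the momenta studied in [5]. The most direct test is the relation $\Psi(R_*)\approx1/2$, which can be checked by measuring the covariance in Equation (4) with logarithmic bins in $r$.
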